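# A short proof of the Diehl–Friz limit theorem for BSDEs with rough drivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl and Friz proved that the solution of a scalar quadratic backward SDE with an extra term $H(X,Y)\,d\zeta$ depends continuously on $\zeta$ in rough path topology. We give a short proof of their theorem under the original hypotheses. One explicit barrier, valid on the whole time interval, shows that the solutions for smooth approximations of $\zeta$ are Cauchy in the supremum norm. This argument uses only Itô's formula and the continuity of deterministic rough flows.

## 1. The theorem

Let $W$ be an $\ell$-dimensional Brownian motion on $[0,T]$ with its augmented filtration. Let
$$X_t=x_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s\in\mathbb R^N,$$
where $b$ and $\sigma$ are predictable. Let $f(\omega,t,y,z)$ be a predictable real function of $y\in\mathbb R$ and of a row vector $z\in\mathbb R^\ell$. Vectors and tensors carry Euclidean norms.

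We make the assumptions of [DF]. For some $\Lambda\ge1$,
$$|b|,\,|\sigma|\le\Lambda,\qquad |f|\le\Lambda(1+|z|^2),\qquad |\partial_zf|\le\Lambda(1+|z|),\qquad \partial_yf\le\Lambda. \tag{1}$$
The last bound is one-sided. Also, $H=(H_1,\dots,H_d)$ belongs to $\mathrm{Lip}^{\gamma+2}(\mathbb R^N\times\mathbb R)$, where $\gamma>p\ge1$.

Let $\mathcal S^\infty$ be the Banach space of bounded continuous adapted processes, with norm $\|Y\|_\infty=\operatorname{ess\,sup}\sup_t|Y_t|$. Let $\mathcal H^2$ be the space of predictable processes with $\|Z\|_{\mathcal H^2}^2=\mathbb E\int_0^T|Z_t|^2dt<\infty$. Let $\mathcal C^p=C^{p\text{-var}}([0,T],G^{[p]}(\mathbb R^d))$ be the space of weakly geometric $p$-rough paths, with the $p$-variation metric. We identify smooth paths with their canonical lifts.

For a smooth path $\zeta$ and $\xi\in L^\infty(\mathcal F_T)$, consider
$$Y_t=\xi+\int_t^T\Big(f(s,Y_s,Z_s)+H(X_s,Y_s)\dot\zeta_s\Big)ds-\int_t^TZ_s\,dW_s. \tag{2}$$
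A *solution* always means a solution in $\mathcal S^\infty\times\mathcal H^2$.

**Theorem.** *For smooth $\zeta$, equation (2) has a unique solution. The map $(\zeta,\xi)\mapsto(Y,Z)$ extends to a continuous map*
$$\mathcal C^p\times L^\infty(\mathcal F_T)\longrightarrow\mathcal S^\infty\times\mathcal H^2.$$
*In particular, if smooth paths $\zeta^n$ converge to $\boldsymbol\zeta$ in $\mathcal C^p$, then the corresponding solutions satisfy $\|Y^n-Y\|_\infty\to0$ and $\|Z^n-Z\|_{\mathcal H^2}\to0$. The limit $(Y,Z)$ depends only on $(\boldsymbol\zeta,\xi)$, and not on the approximating sequence.*

This contains the main theorem of Diehl and Friz [DF, Theorem 3]. There the convergence of $Y^n$ is uniform in time almost surely, which follows from convergence in $\mathcal S^\infty$.

## 2. Earlier proofs and what is new

**The original proof.** Diehl and Friz remove the term $H\,d\zeta$ by a flow transformation. The new generator is quadratic in $z$, and so is its $y$-derivative. They show that the coefficient of $|z|^2$ in this derivative is small on short time intervals, and they prove a refinement of Kobylanski's comparison theorem for that situation. They then apply Kobylanski's stability theory [K] on one short interval after another. They restart the flow each time, and adapt the stability theorem to terminal values that converge only almost surely.

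**Later work.** Several papers build on the same transformation.

- Li, Zhang and Zhang [LZZ] treat reflected equations, again using quadratic BSDE stability and induction over subintervals.
- Liang and Tang [LT] treat certain systems, with $2\le p<3$, $H=H(y)$ and a two-sided bound on $\partial_yf$. They obtain convergence in $\mathcal S^\infty\times\mathrm{BMO}$ from the theory of quadratic systems.
- Wang [W] proves differentiability of the solution map for smoother data, using BMO estimates and a partition of the time interval.

There are also approaches without a transformation. Diehl and Zhang [DZ] treat the Young case $p<2$. Friz, Song, Zhang and Zhang [FSZZ] treat $2<p<3$ with $H=H(y)$ and Lipschitz $f$. They use rough semimartingales, conditional $p$-variation norms and a local contraction. They give the rough integral an intrinsic meaning and need only $H\in C_b^\gamma$. We do not recover these two improvements, and their setting does not cover the full theorem above.

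**What is new.** The contribution is the proof. It covers every $p\ge1$, quadratic $f$ with a one-sided bound in $y$, and $x$-dependent $H$. It uses:

- no subdivision of $[0,T]$;
- no comparison or stability theorem for BSDEs;
- no derivatives of a transformed generator;
- no BMO theory, change of measure or rough stochastic integration.

The idea is to turn $Y^m$ into an upper barrier for $Y^n$. Fix a large index $k$. Transport $Y^m$ from the flow of $\zeta^m$ to the flow of $\zeta^k$, add a small concave perturbation, and transport the result to the flow of $\zeta^n$. Both transports are close to the identity on all of $[0,T]$, so concavity survives and absorbs the errors that are quadratic in $Z^m$. The perturbation produces a drift error involving only the fixed function $\dot\zeta^k$, and an exponential weight in time absorbs it. I have not found this use of a fixed reference path in earlier proofs.

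The other ingredients are classical. Flow transformations go back to Doss and Sussmann, and appear in this context in [LS, BM, DF]. Comparing the solutions for two smooth approximations is a method of Lions and Souganidis; see [S]. Perturbing a solution into a strict supersolution is standard for viscosity solutions [CIL]. The use of exponentials to absorb quadratic terms is as in [K], and Steps 1 and 4 below are standard estimates.

## 3. Preliminaries

### Quoted facts

We use three facts from the literature, and no lemma of [DF].

**(a) Classical existence** [K, Theorem 2.3]. Suppose a predictable generator is continuous in $(y,z)$ and bounded in absolute value by $C(1+|z|^2)$. Then the scalar BSDE with this generator and a bounded terminal value has a solution.

We use (a) only to know that (2) has a solution when $\zeta$ is smooth.

**(b) Continuity of deterministic flows** [FV, Proposition 11.11, Theorems 11.12 and 11.13]. Consider a rough differential equation with $\mathrm{Lip}^{\gamma+2}$ vector fields, $\gamma>p$, and a convergent sequence of drivers in $\mathcal C^p$. The solution flows consist of $C^3$ diffeomorphisms. The flows, their inverses, and the spatial derivatives of both up to order three converge uniformly in time and space. The derivatives of orders one to three are uniformly bounded.

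**(c) Approximation** [FV, Chapter 8]. If $p<p'<[p]+1$, then $\mathcal C^p$ embeds continuously into the closure of the smooth paths in $\mathcal C^{p'}$.

The theorem will follow quickly from the next statement.

**Proposition.** *Let smooth paths $\zeta^n$, $n\ge1$, converge in $\mathcal C^p$, and let $\xi^n$ converge in $L^\infty(\mathcal F_T)$. Let $(Y^n,Z^n)$ be any solution of (2) with data $(\zeta^n,\xi^n)$. Then $(Y^n,Z^n)$ is Cauchy in $\mathcal S^\infty\times\mathcal H^2$.*

Fix such sequences until the end of Section 4.

### Flows

For functions of $(t,x,y)$, composition and inversion refer to the variable $y$, and $\mathrm{id}(t,x,y)=y$. Subscripts $x$ and $y$ denote derivatives. We write $\|F\|_j$ for the largest of the supremum norms of $F$ and its $(x,y)$-derivatives up to order $j$.

Put $h^n(t,x,y)=H(x,y)\dot\zeta^n_t$. Let $\phi^n$ solve
$$\partial_t\phi^n=-h^n\circ\phi^n,\qquad \phi^n(T,x,y)=y,$$
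and let $\psi^n$ be its inverse. Both are increasing in $y$, and are $C^1$ in $t$ and $C^3$ in $(x,y)$.

Apply (b) to the vector fields $(0,-H_i)$ on $\mathbb R^N\times\mathbb R$ and to the time-reversed paths. This gives
$$\phi^n-\mathrm{id}\ \text{ and }\ \psi^n-\mathrm{id}\ \text{ are bounded and convergent in }\|\cdot\|_3. \tag{3}$$
In particular, $\psi^n_y=1/(\phi^n_y\circ\psi^n)$ is bounded away from zero, uniformly in $n$.

Define $P^{nm}=\phi^n\circ\psi^m$. Since $P^{nm}-\mathrm{id}=(\phi^n-\phi^m)\circ\psi^m$, we have
$$\|P^{nm}-\mathrm{id}\|_3\to0\qquad(n,m\to\infty). \tag{4}$$

The operator
$$\mathcal T^{nm}F=\partial_tF-h^mF_y+h^n\circ F$$
measures the failure of $F$ to map trajectories of the $m$-th ODE to trajectories of the $n$-th. By the chain rule, for any indices $n,k,m$,
$$\mathcal T^{nm}(F\circ\tilde F)=(\mathcal T^{nk}F)\circ\tilde F+(F_y\circ\tilde F)\,\mathcal T^{km}\tilde F, \tag{5}$$
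because the two terms containing $h^k$ cancel.

Set $h^0=0$. The equation for $\phi^n$ reads $\mathcal T^{n0}\phi^n=0$. Applying (5) first to $\phi^n\circ\psi^n=\mathrm{id}$ and then to $\phi^n\circ\psi^m$, we obtain
$$\mathcal T^{0n}\psi^n=0,\qquad \mathcal T^{nm}P^{nm}=0. \tag{6}$$

### Itô's formula

For $F\in C^{1,2}$, evaluated along $(t,X_t,Y^m_t)$,
$$dF=\big(\partial_tF-h^mF_y+\mathcal L^mF\big)\,dt+\big(F_yZ^m+F_x\sigma\big)\,dW, \tag{7}$$
where
$$\mathcal L^mF=-F_y\,f(t,Y^m,Z^m)+F_xb+\tfrac12\operatorname{tr}(\sigma^{\top}F_{xx}\sigma)+(F_{xy}\sigma)\cdot Z^m+\tfrac12F_{yy}|Z^m|^2.$$

## 4. Proof of the proposition

### Step 1. Uniform bounds

Put $U^n_t=\psi^n(t,X_t,Y^n_t)$ and $V^n=\psi^n_yZ^n+\psi^n_x\sigma$. By (6) and (7),
$$dU^n=a^n\,dt+V^n\,dW,\qquad U^n_T=\xi^n,\qquad a^n=\mathcal L^n\psi^n.$$
By (1), (3) and the lower bound on $\psi^n_y$, we have $|a^n|\le C(1+|V^n|^2)$ with $C$ independent of $n$.

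Let $\kappa=2C+2$. For either sign, the bounded process $J_t=\exp\big(\kappa(\pm U^n_t+Ct)\big)$ has drift
$$\kappa J\big(\pm a^n+C+\tfrac\kappa2|V^n|^2\big)\ \ge\ \kappa J|V^n|^2.$$
Hence $J$ is a submartingale, which gives $|U^n_t|\le\|\xi^n\|_\infty+CT$. Taking expectations also gives $\kappa\,\mathbb E\int_0^TJ|V^n|^2dt\le\mathbb EJ_T$. Since $Y^n=\phi^n(t,X,U^n)$, we conclude that
$$M:=\sup_n\|Y^n\|_\infty<\infty,\qquad \sup_n\mathbb E\int_0^T\big(|V^n|^2+|a^n|\big)\,dt<\infty. \tag{8}$$

### Step 2. A deterministic barrier

Let $\lambda=24\Lambda^2$ and
$$g(y)=c-y-\lambda^{-1}e^{\lambda(M-y)},$$
where $c$ is chosen so that $g\ge1$ on $[-M-1,M+1]$. Then
$$g'\ge0\quad\text{and}\quad g''=-24\Lambda^2(1+g')\qquad\text{on }[-M,M]. \tag{9}$$
Put
$$A=\max_{|y|\le M}\big[\Lambda(1+g)+12\Lambda^2(1+g')\big].$$
Let $\Sigma=[0,T]\times\mathbb R^N\times[-M,M]$, and write $\|\cdot\|_{2,\Sigma}$ for the norm $\|\cdot\|_2$ taken over $\Sigma$.

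**Lemma.** *There is a constant $K>0$ with the following property. Let $0<\varepsilon\le e^{-KT}$ and $\varepsilon_t=\varepsilon e^{K(T-t)}$. For all sufficiently large $n,m$, there is $G\in C^{1,2}$ such that*
$$G(T,x,y)=g(y),\qquad \|G-g\|_{2,\Sigma}\le1,\qquad \mathcal T^{nm}(\mathrm{id}+\varepsilon_tG)\le-A\varepsilon_t\ \text{ on }\Sigma. \tag{10}$$

*Proof.* We choose an index $k$ first and $K$ afterwards. By (4), the number $\eta_k=\sup_{n,m\ge k}\|P^{nm}-\mathrm{id}\|_3$ tends to zero, so we may assume $\eta_k\le\frac12$. For $n,m\ge k$ put
$$P=P^{nk},\qquad S=\mathrm{id}+\varepsilon_tg,\qquad Q=P^{km},$$
and define $G$ by
$$\mathrm{id}+\varepsilon_tG=P\circ S\circ Q.$$
At time $T$ we have $P=Q=\mathrm{id}$, so $G=g$.

Since $P\circ Q=P^{nm}$, the fundamental theorem of calculus gives
$$G-g=\frac{P^{nm}-\mathrm{id}}{\varepsilon_t}+(g\circ Q-g)+(g\circ Q)\int_0^1(P_y-1)\circ\big(Q+\theta\varepsilon_t\,g\circ Q\big)\,d\theta.$$
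Here $\varepsilon\le\varepsilon_t\le1$, $\|Q-\mathrm{id}\|_2\le\eta_k$ and $\|P_y-1\|_2\le\eta_k$. Also $|Q|\le M+1$ on $\Sigma$. The chain and product rules therefore give
$$\|G-g\|_{2,\Sigma}\le\varepsilon^{-1}\|P^{nm}-\mathrm{id}\|_2+C_g\,\eta_k.$$
The constant $C_g$ depends only on the $C^3$ norm of $g$ on $[-M-1,M+1]$ and on the dimension. In particular, it does not depend on $k$, $K$ or $\varepsilon$.

Now fix $k$ with $C_g\eta_k\le\frac12$. For any given $\varepsilon$, the first term is at most $\frac12$ when $n,m$ are large, by (4). This proves the second claim.

For the third claim, (5) and (6) give
$$\mathcal T^{nm}(P\circ S\circ Q)=(P_y\circ S\circ Q)\cdot\big((\mathcal T^{kk}S)\circ Q\big).$$
Put $B=\|h^k\|_1\max_{|y|\le M+1}(g+|g'|)$. For $|y|\le M+1$ we have $g\ge1$, and so
$$\mathcal T^{kk}S=-K\varepsilon_tg-\varepsilon_th^kg'+(h^k\circ S-h^k)\le(B-K)\,\varepsilon_t.$$
Take $K=B+2A$. Since $P_y\ge\frac12$, the third claim follows. ∎

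### Step 3. The sequence $Y^n$ is Cauchy

Fix $0<\varepsilon\le e^{-KT}/A$, so that $\varepsilon_t\le1/A\le 1$. Take $n,m$ so large that the lemma applies and $\|\xi^n-\xi^m\|_\infty\le\varepsilon$. In this step, $G$, $g$ and their derivatives are evaluated along $(t,X_t,Y^m_t)\in\Sigma$. Define
$$\bar Y=Y^m+\varepsilon_tG,\qquad \bar Z=Z^m+\varepsilon_t(G_yZ^m+G_x\sigma),$$
$$D=Y^n-\bar Y,\qquad \Delta=Z^n-\bar Z.$$
Then $D$ is bounded, $\Delta\in\mathcal H^2$, and $D_T=\xi^n-\xi^m-\varepsilon g(\xi^m)\le0$. We show that $D\le0$ on $[0,T]$.

Apply (7) to $F=\mathrm{id}+\varepsilon_tG$. Suppressing the arguments $t$ and $X_t$, we get $dD=-\mu\,dt+\Delta\,dW$, where
$$\mu=\big[f(Y^n,Z^n)-f(Y^m,Z^m)\big]+\big[h^n(Y^n)-h^n(\bar Y)\big]+\varepsilon_t\mathcal L^mG+\mathcal T^{nm}(\mathrm{id}+\varepsilon_tG).$$

We bound $\mu$ on the set $\{D>0\}$. Write $r=1+|Z^m|$ and $w=1+g'\ge1$. By (9) and (10),
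$$0\le G\le1+g,\qquad |G_y|\le w,\qquad |G_x|,\,|G_{xx}|,\,|G_{xy}|\le1,\qquad G_{yy}\le1-24\Lambda^2w.$$

*The increments in $y$.* On $\{D>0\}$ we have $Y^n-Y^m=D+\varepsilon_tG>0$. The one-sided bound in (1) therefore applies, and
$$f(Y^n,Z^n)-f(Y^m,Z^n)+h^n(Y^n)-h^n(\bar Y)\le(\Lambda+\|h^n\|_1)D+\varepsilon_t\Lambda(1+g). \tag{11}$$

*The increment in $z$.* We have $|\bar Z-Z^m|\le\varepsilon_t\Lambda wr\le r$, because $\Lambda w\le A$. Use the bound on $\partial_zf$ along the segment from $Z^m$ to $\bar Z$, and then from $\bar Z$ to $Z^n$:
$$\begin{aligned}f(Y^m,Z^n)-f(Y^m,Z^m)&\le2\Lambda r\cdot\varepsilon_t\Lambda wr+\Lambda(2r+|\Delta|)|\Delta|\\&\le3\varepsilon_t\Lambda^2wr^2+(\Lambda+\varepsilon^{-1})|\Delta|^2.\end{aligned} \tag{12}$$
The second line uses $2\Lambda r|\Delta|\le\varepsilon\Lambda^2r^2+\varepsilon^{-1}|\Delta|^2$ and $\varepsilon\le\varepsilon_tw$.

*The term $\mathcal L^mG$.* Estimating its five terms in order,
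$$\begin{aligned}\mathcal L^mG&\le\Lambda wr^2+\Lambda+\tfrac12\Lambda^2+\Lambda|Z^m|+\big(\tfrac12-12\Lambda^2w\big)|Z^m|^2\\&\le3\Lambda^2wr^2-12\Lambda^2w|Z^m|^2.\end{aligned} \tag{13}$$

Put $L=\Lambda+\|h^n\|_1+\varepsilon^{-1}$. Combining (10)–(13), we find on $\{D>0\}$ that
$$\mu\le L(D+|\Delta|^2)+\varepsilon_t\Big[\Lambda(1+g)+6\Lambda^2w\big(r^2-2|Z^m|^2\big)-A\Big].$$
Since $r^2-2|Z^m|^2\le2$, the bracket is nonpositive by the definition of $A$. Thus
$$\mu\le L(D+|\Delta|^2)\qquad\text{on }\{D>0\}. \tag{14}$$
The constant $L$ may be very large. This is harmless, because we only need the sign of $D$.

Let $q=3+2L\|D\|_\infty$. By Itô's formula, the bounded process $e^{qLt}(D_t^+)^q$ has drift
$$q\,e^{qLt}(D^+)^{q-2}\Big[D(LD-\mu)+\tfrac{q-1}2|\Delta|^2\Big].$$
This is nonnegative by (14) and the choice of $q$. So the process is a nonnegative submartingale that vanishes at time $T$. It therefore vanishes identically, and $D\le0$.

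It follows that $Y^n-Y^m\le\varepsilon_tG\le Ae^{KT}\varepsilon$. Exchanging $n$ and $m$, we get
$$\limsup_{n,m\to\infty}\|Y^n-Y^m\|_\infty\le Ae^{KT}\varepsilon.$$
Since $A$ and $K$ do not depend on $\varepsilon$, the sequence $Y^n$ is Cauchy in $\mathcal S^\infty$.

### Step 4. The sequence $Z^n$ is Cauchy

By Step 3 and (3), $\delta_{nm}:=\|U^n-U^m\|_\infty\to0$. Itô's formula for $(U^n-U^m)^2$, together with (8), gives
$$\mathbb E\int_0^T|V^n-V^m|^2dt\le\delta_{nm}^2+2\delta_{nm}\,\mathbb E\int_0^T\big(|a^n|+|a^m|\big)\,dt\longrightarrow0.$$
So $V^n$ converges in $\mathcal H^2$. Now
$$Z^n=\frac{V^n-\psi^n_x(t,X,Y^n)\,\sigma}{\psi^n_y(t,X,Y^n)}.$$
By (3) and Step 3, the processes $\psi^n_x(t,X,Y^n)$ and $1/\psi^n_y(t,X,Y^n)$ converge in $\mathcal S^\infty$. Hence $Z^n$ converges in $\mathcal H^2$, and the proposition is proved. ∎

## 5. Proof of the theorem

For smooth $\zeta$, a solution exists by (a). If there are two solutions, apply the proposition with constant data to the sequence that alternates between them. This shows that they coincide.

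Choose $p'$ with $p<p'<\min(\gamma,[p]+1)$. The hypotheses hold with $p'$ in place of $p$, so the proposition does too. Let $\overline{\mathcal C}$ be the closure of the smooth paths in $\mathcal C^{p'}$.

Given $(\boldsymbol\zeta,\xi)\in\overline{\mathcal C}\times L^\infty$, choose data $(\zeta^n,\xi^n)\to(\boldsymbol\zeta,\xi)$ with $\zeta^n$ smooth. Define $\Gamma(\boldsymbol\zeta,\xi)$ to be the limit of the corresponding solutions, which exists by the proposition. Interlacing two approximating sequences shows that the limit does not depend on the choice. In particular, $\Gamma$ extends the solution map for smooth paths.

To prove continuity, let $(\boldsymbol\zeta^n,\xi^n)\to(\boldsymbol\zeta,\xi)$ in $\overline{\mathcal C}\times L^\infty$. By the definition of $\Gamma$, there is a smooth $\zeta^n$ within distance $1/n$ of $\boldsymbol\zeta^n$ such that $\Gamma(\zeta^n,\xi^n)$ is within $1/n$ of $\Gamma(\boldsymbol\zeta^n,\xi^n)$. Then $\Gamma(\zeta^n,\xi^n)\to\Gamma(\boldsymbol\zeta,\xi)$, and hence $\Gamma(\boldsymbol\zeta^n,\xi^n)\to\Gamma(\boldsymbol\zeta,\xi)$.

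By (c), the restriction of $\Gamma$ to $\mathcal C^p\times L^\infty(\mathcal F_T)$ is the required continuous map. ∎

**Remark (a rate).** Once $n,m\ge k$, Step 3 works for every $\varepsilon\in(0,e^{-KT}/A]$ that is at least $\|\xi^n-\xi^m\|_\infty$ and at least $2\|P^{nm}-\mathrm{id}\|_2$. So the same proof gives, for all large $n,m$,
$$\|Y^n-Y^m\|_\infty\le C\big(\|\xi^n-\xi^m\|_\infty+\|\phi^n-\phi^m\|_2\big),$$
with $C$ independent of $n$ and $m$. Recall that $\|\cdot\|_2$ is the uniform $C^2$ norm in $(x,y)$.

## References

[BM] R. Buckdahn and J. Ma, Stochastic viscosity solutions for nonlinear stochastic partial differential equations. Part I, *Stochastic Process. Appl.* 93 (2001), 181–204.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[DF] J. Diehl and P. Friz, Backward stochastic differential equations with rough drivers, *Ann. Probab.* 40 (2012), 1715–1758; arXiv:1008.0290.

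[DZ] J. Diehl and J. Zhang, Backward stochastic differential equations with Young drift, arXiv:1610.03719.

[FSZZ] P. K. Friz, J. Song, H. Zhang and K. Zhang, Rough backward stochastic differential equations, arXiv:2609.06606.

[FV] P. K. Friz and N. B. Victoir, *Multidimensional Stochastic Processes as Rough Paths: Theory and Applications*, Cambridge University Press, 2010.

[K] M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, *Ann. Probab.* 28 (2000), 558–602.

[LS] P.-L. Lions and P. E. Souganidis, Fully nonlinear stochastic PDE with semilinear stochastic dependence, *C. R. Acad. Sci. Paris Sér. I Math.* 331 (2000), 617–624.

[LT] J. Liang and S. Tang, Multidimensional backward stochastic differential equations with rough drifts, arXiv:2301.12434.

[LZZ] H. Li, H. Zhang and K. Zhang, Reflected backward stochastic differential equations with rough drivers, arXiv:2407.17898.

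[S] P. E. Souganidis, Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence, arXiv:1809.01748.

[W] Y. Wang, Intrinsic tangential Hadamard differentiability of rough-BSDE solution maps, arXiv:2608.06393.
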